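\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand\PG{\mathrm{PG}}
\newcommand\GF{\mathrm{GF}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\cH{\mathcal{H}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{The number of Mathon maximal arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Clerck, De Winter and Maes counted the isomorphism classes of proper Mathon maximal arcs of degree $8$ in $\PG(2,2^h)$ for prime $h$. We give exact formulas for the degrees $8$ and $16$, valid for every $h$, and an asymptotic formula for every larger fixed degree. We also show that the largest degree of a proper Mathon arc is $2^{\lfloor h/2\rfloor+1}$ for all even $h\ge4$ and all odd $h\ge19$. This answers a question of Mathon in all but five planes.
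\end{abstract}

\section{Introduction}

A \emph{maximal arc of degree $d$}, or \emph{$d$-arc}, in $\PG(2,q)$ is a non-empty proper set of points met by every line in $0$ or $d$ points. Its degree divides $q$. Examples with $1<d<q$ exist for every such divisor when $q$ is even \cite{Den}, and for none when $q$ is odd \cite{BBM}.

Throughout, $q=2^h$ with $h\ge4$, $K=\GF(q)$, and $\Tr$ is the absolute trace of $K$. For $\Tr(\alpha\beta)=1$ and $\lambda\ne0$ the conic
\[
C_{\alpha,\beta,\lambda}:\ \alpha x^2+xy+\beta y^2+\lambda z^2=0
\]
has nucleus $\mathbf n=(0,0,1)$ and misses the line $z=0$. A set of such conics is \emph{closed} if the triples $(\alpha\lambda,\beta\lambda,\lambda)$, together with $(0,0,0)$, form an additive group.

\begin{theorem}[\cite{Mat}]
The points of a closed set of $d-1$ conics form, together with $\mathbf n$, a maximal arc of degree $d$.
\end{theorem}

The images of these arcs under collineations are the \emph{Mathon arcs}. Constant $\alpha$ and $\beta$ give the arcs of Denniston, and a Mathon arc not isomorphic to one of those is \emph{proper}. Proper arcs have degree at least $8$ \cite{Mat}. We write $M_d(h)$ for the number of isomorphism classes, under $\mathrm{P\Gamma L}(3,q)$, of proper Mathon arcs of degree $d=2^k$.

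Hamilton and Mathon \cite{HM2} gave bounds on the number of classes for large degree. De Clerck, De Winter and Maes \cite{DDM1} proved, in a different notation, that
\begin{equation}\label{old}
M_8(h)=\frac{(q-2)(q-4)(q-8)}{1344\,h}\qquad(h\ge5\text{ prime},\ h\ne7),
\end{equation}
and they treated $h=7$ in \cite{DDM2}. We know of no earlier formula for composite $h$ or for a higher degree. Mathon \cite{Mat} also asked for the largest $k$ with $M_{2^k}(h)>0$. Fiedler, Leung and Xiang \cite{FLX2} showed that it is $\lfloor h/2\rfloor+1$ or $\lfloor h/2\rfloor+2$ when $h\ge7$, $h\neq9$.

In Section~\ref{sec:normal} we attach a complete isomorphism invariant to a Mathon arc. It leads to the following results.
\begin{enumerate}
\item The classes of proper $8$-arcs correspond to the orbits of $\Aut(K)$ on the additive subgroups of order $8$ of $\ker\Tr$. This gives $M_8(h)$ for every $h$ (Theorem~\ref{thm8}).
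\item We determine $M_{16}(h)$ for every $h$ (Theorem~\ref{thm16}).
\item For every fixed $d=2^k\ge16$ we have $M_d(h)\sim q^{3k-6}/(2^{d-k-1}h\,|\GL_k(2)|)$ (Theorem~\ref{asym}).
\item The answer to Mathon's question is $\lfloor h/2\rfloor+1$ unless $h$ is odd and at most $17$. For $h=5,9$ it is $\lfloor h/2\rfloor+2$ (Theorem~\ref{largest}).
\end{enumerate}
We do not obtain a closed formula for $d\ge32$, and we leave Mathon's question open for $h=7,11,13,15,17$.

\section{An algebraic approach}\label{sec:normal}

Subspaces of $K$ are taken over $\GF(2)$, and $\Lambda^*=\Lambda\setminus\{0\}$. Put $L=\GF(q^2)$, $N(X)=X^{q+1}$, $\langle X,Y\rangle=XY^q+X^qY$ and $\chi(a)=(-1)^{\Tr(a)}$. Every anisotropic binary quadratic form over $K$ is equivalent to $N$. The isometry group $\mathrm O(N)$ consists of the $2(q+1)$ maps $X\mapsto uX$ and $X\mapsto uX^q$ with $N(u)=1$. Completing the square gives
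\begin{equation}\label{gauss}
\sum_{c\in L}\chi\bigl(aN(c)+\langle b,c\rangle\bigr)=-q\,\chi(N(b)/a)\qquad(a\in K^*,\ b\in L).
\end{equation}

Let $\Lambda$ be a subspace with basis $\lambda_1,\dots,\lambda_k$. The Moore determinant $\det(\lambda_j^{2^i})_{0\le i<k}$ is non-zero, so every additive map $T:\Lambda\to L$ has a unique expression $T(x)=\sum_{i=0}^{k-1}c_ix^{2^i}$. For $x\in\Lambda^*$,
\begin{equation}\label{F}
N\bigl(T(x)/x\bigr)=\sum_iN(c_i)x^{2^{i+1}-2}+\sum_{i<j}\langle c_i,c_j\rangle x^{2^i+2^j-2}.
\end{equation}

\begin{lemma}\label{sum}
We have $\sum_{\lambda\in\Lambda^*}N(T(\lambda)/\lambda)=N(c_0)$.
\end{lemma}
\begin{proof}
Each non-constant monomial in \eqref{F} is a product of fewer than $k$ additive functions, so it sums to zero over $\Lambda$. Also $|\Lambda^*|$ is odd.
\end{proof}

An \emph{admissible pair} $(\Lambda,F)$ of dimension $k\ge3$ consists of a $k$-dimensional subspace $\Lambda$ and a polynomial $F$ of the form \eqref{F}, with $c_0=c_1=0$, such that $\Tr F$ is additive on $\Lambda$. It is \emph{proper} if $F\ne0$. The exponents in \eqref{F} are distinct, so $F$ determines the quadratic form $N(\sum t_ic_i)$. As $N$ is anisotropic, $F$ therefore determines $(c_2,\dots,c_{k-1})$ up to $\mathrm O(N)$. The group $\Gamma$ of all maps $x\mapsto\mu x^\sigma$, with $\mu\in K^*$ and $\sigma\in\Aut(K)$, acts by
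\[
(\Lambda,F)\mapsto(\mu\Lambda^\sigma,F^\sigma(x/\mu)).
\]
The next theorem refines Mathon's description of closed sets by polynomials \cite{Mat} and the criterion for Denniston type in \cite{HM1}.

\begin{theorem}\label{normal}
For $3\le k\le h-2$, the classes of proper Mathon $2^k$-arcs correspond bijectively to the $\Gamma$-orbits on proper pairs of dimension $k$.
\end{theorem}
\begin{proof}
Identify $(x,y)$ with $X\in L$ so that $xy$ has coefficient $1$ in $N(X)$. A conic with nucleus $\mathbf n$ has a unique equation
\begin{equation}\label{conic}
\lambda N(X)+\langle T,X^2\rangle+\lambda^2z^2=0\qquad(\lambda\in K^*,\ T\in L).
\end{equation}
For $C_{\alpha,\beta,\lambda}$ this is the original equation multiplied by $\lambda$. The conic meets $z=0$ if and only if some element of $L$ has norm $N(T)$ and relative trace $\lambda$, that is, if and only if $\Tr N(T/\lambda)=1$. So a closed set is the same as an additive map $T=\sum c_ix^{2^i}$ on a subspace $\Lambda$ with $\Tr N(T(\lambda)/\lambda)=0$ on $\Lambda^*$.

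A projectivity fixing $\mathbf n$ is a substitution $(X,z)\mapsto(gX,tz+\ell(X))$ with $\det g=1$. Such a $g$ preserves the polar form of $N$. With $\mu=t^2$ and $\lambda'=\mu\lambda$, the new equations \eqref{conic} are therefore
\begin{equation}\label{subst}
\lambda'N(gX)+\lambda'^{\,2}\ell(X)^2/\mu+\sum_i\lambda'^{\,2^i}\langle\mu^{1-2^i}c_i,(gX)^2\rangle+\lambda'^{\,2}z^2=0 .
\end{equation}
For a closed set Lemma~\ref{sum} gives $\Tr N(c_0)=0$, so $N(X)+\langle c_0,X^2\rangle$ is anisotropic. A suitable $g$ then makes $c_0=0$, and a suitable $\ell$ makes $c_1=0$. Changing $c_1$ changes $\Tr N(T(\lambda)/\lambda)$ by an additive function, so we arrive at an admissible pair.

Conversely, let $T$ belong to an admissible pair. By \eqref{gauss}, the additive function $\Tr N(T(\lambda)/\lambda+c_1\lambda)$ vanishes on $\Lambda$ for exactly $2^{-k}(q^2-(2^k-1)q)>0$ values of $c_1$. Hence every admissible pair comes from a closed set.

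If $c_0=c_1=0$, then \eqref{subst} has the same property if and only if $g\in\mathrm O(N)$ and $\ell=0$. The effect is then to multiply $c_i$ by $\mu^{1-2^i}$ and to apply an arbitrary element of $\mathrm O(N)$ to all $c_i$. An automorphism $\sigma$ of $K$, extended to $L$, sends $(\Lambda,F)$ to $(\Lambda^\sigma,F^\sigma)$. Thus the $\Gamma$-orbits classify closed sets up to collineations, and $F=0$ gives the sets of Denniston.

Finally, two conics share at most four points and $4(2^k-1)+1<q+1$. So the arc contains no conic outside its closed set, as was observed in \cite{HM1}.
\end{proof}

\begin{remark}
Theorem~\ref{normal} also holds for $k\ge h-1$. The proofs below deal only with pairs. They show that in this range there is one orbit of proper pairs for $(h,k)=(4,3)$ and $(5,4)$, and none otherwise. So we need only see that these two arcs are proper. A Denniston arc of degree $q/2$ is the dual of a regular hyperoval and has a point-transitive group. Hence each of its points is the nucleus of a Denniston set of conics. Two conics with the same nucleus share at most two points, so the arc contains no other closed set on that nucleus.
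\end{remark}

For a divisor $n$ of $h$ we put
\[
Q=2^{h/n},\qquad\sigma:x\mapsto x^Q,\qquad\nu=1+\sigma+\dots+\sigma^{n-1}.
\]
Let $\Phi_n$ be the number of $K^*$-orbits of proper pairs that are fixed by $\sigma$, and let $\varphi$ be Euler's function. Burnside's lemma gives
\begin{equation}\label{burn}
M_d(h)=\frac1h\sum_{n\mid h}\varphi(n)\Phi_n .
\end{equation}

\begin{lemma}\label{inv}
Let $g\in\GL_k(2)$ satisfy $g^n=1$ and have a centralizer of order $z$. For each irreducible $f$, let $m_f$ be the number of elementary divisors of $g$ that are powers of $f$. The number of $\sigma$-invariant subspaces of $K$ on which $\sigma$ acts as a conjugate of $g$ is $(Q-1)W_g$, where
\[
W_g=\frac{Q^k}{z(Q-1)}\prod_f\prod_{i=0}^{m_f-1}\bigl(1-(2^i/Q)^{\deg f}\bigr).
\]
\end{lemma}
\begin{proof}
By the normal basis theorem, $K$ is a free $\GF(2)[\langle\sigma\rangle]$-module of rank $h/n$. Hence the equivariant maps $\GF(2)^k\to K$ correspond to the $Q^k$ tuples of $h/n$ linear functionals. Such a map is injective if and only if its tuple generates the dual module. This can be tested modulo the radical, and the product is the probability that it happens. Each image arises from $z$ maps.
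\end{proof}

In the tables below, $o$ is the order of $g$, and $W$ is the sum of $W_g$ over the classes concerned. The entry $\rho$ is the rank of $1+g+\dots+g^{o-1}$ on a module specified in the proof. We put
\[
\rho_n=\rho\ \text{ if $n/o$ is odd},\qquad\rho_n=0\ \text{ if $n/o$ is even},
\]
so that $\rho_n$ is the rank of $\nu$.

If $V$ is a $\sigma$-invariant subspace and $t\in\GF(Q)$, then $\Tr(tV)=0$ if and only if $t$ is orthogonal to $\nu V$ in $\GF(Q)$. Hence
\begin{equation}\label{scale}
\#\{t\in\GF(Q)^*:\ tV\subseteq\ker\Tr\}=Q/|\nu V|-1 .
\end{equation}

\section{Mathon $8$-arcs}

\begin{theorem}\label{thm8}
The classes of proper Mathon $8$-arcs in $\PG(2,2^h)$ correspond bijectively to the orbits of $\Aut(K)$ on the $3$-dimensional subspaces of $\ker\Tr$. Their number is given by \eqref{burn} with
\[
\Phi_n=\sum_{o\mid n}W\Bigl(\frac Q{2^{\rho_n}}-1\Bigr),
\]
where $Q=2^{h/n}$ and the sum runs over the following columns.
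\[
\renewcommand\arraystretch{1.4}
\begin{array}{c|ccccc}
o&1&2&3&4&7\\\hline
W&\frac{(Q-2)(Q-4)}{168}&\frac{Q(Q-2)}8&\frac{Q^2-1}3&\frac{Q^2}4&\frac{2(Q^2+Q+1)}7\\
\rho&3&1&1&0&0
\end{array}
\]
\end{theorem}
\begin{proof}
Here $F=c^2x^6$ with $c\in K^*$. Write a basis of $\Lambda$ as a vector $\lambda\in K^3$, take powers coordinatewise, and form the cross product
\[
y=c\,(\lambda\times\lambda^2).
\]
The non-trivial $\GF(2)$-combinations of the entries of $y$ are the elements $c(u^2v+uv^2)$ with $u,v\in\Lambda$ independent. So these entries span a $3$-dimensional subspace $V$, and $\Tr F=\Tr(cx^3)$ is additive on $\Lambda$ if and only if $V\subseteq\ker\Tr$.

The vector $y$ is invariant under the action $(\lambda,c)\mapsto(\mu\lambda,\mu^{-3}c)$ of $K^*$. It determines the orbit of $(\lambda,c)$, because
\[
y\times y^2=c^3\det(\lambda,\lambda^2,\lambda^4)\,\lambda^2 .
\]
There are as many orbits as independent triples, so every independent triple $y$ occurs. A change of basis acts on $y$ by its inverse transpose. Hence $(\Lambda,F)\mapsto V$ induces a bijection from the $K^*$-orbits of proper pairs to the $3$-dimensional subspaces of $\ker\Tr$, and it commutes with $\Aut(K)$.

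Summing \eqref{scale} over all invariant $3$-dimensional subspaces of $K$ gives $(Q-1)\Phi_n$. The classes of $\GL_3(2)$ have orders $1,2,3,4,7,7$ and centralizers of orders $168,8,3,4,7,7$. Lemma~\ref{inv} now gives the table, with $\rho$ taken on the natural module.
\end{proof}

For prime $h\ne7$ we have $\Phi_h=0$, which gives \eqref{old}. For $h=7$ we have $\Phi_7=2$, in agreement with the two Singer arcs of \cite{DDM2}.

\section{Mathon $16$-arcs}

Let $\cH$ be the space, under symmetric difference, of the subsets of $\Lambda^*$ with even size and sum zero. Its dimension is $2^k-k-2$. A function vanishing at $0$ is additive if and only if it sums to zero over every subset of $\Lambda^*$ with sum zero. By Lemma~\ref{sum} we may pass to complements, so
\begin{equation}\label{test}
(\Lambda,F)\text{ is admissible}\iff\Tr\sum_{\lambda\in S}F(\lambda)=0\ \text{ for all }S\in\cH .
\end{equation}

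In this section $k=4$. Then $F=ax^6+\beta x^{10}+bx^{14}$, and the triples that occur are those with $\beta=0$ or $\Tr(ab/\beta^2)=1$. Put $p_i=\sum_{\lambda\in S}\lambda^i$ and $\omega=p_5^2+p_3p_7$. The sums $p_3,p_5,p_7$ do not change when $S$ is replaced by its complement in $\Lambda^*$, and we name $S$ after the smaller of the two sets.

View $\Lambda^*$ as $\PG(3,2)$. Its lines are root sets of cubics $x^3+Ax+B$ with $B\ne0$. Two distinct lines with the same $A$ are skew, and we call them a \emph{special pair}. A \emph{frame} is a set of five points whose only relation is that their sum is zero. It is \emph{special} if it is the root set of some $x^5+Ax+B$.

\begin{lemma}\label{power}
Let $\emptyset\ne S\in\cH$. Then $\omega=0$ if and only if $S$ is a line, a plane or a special pair. Moreover, $p_3=p_7=0$ if and only if $S$ is a special frame, and then $p_5\ne0$.
\end{lemma}
\begin{proof}
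The members of $\cH$ are the supports of the quadratic forms on $\Lambda$. So $S$ is a line, an affine plane, a frame, two skew lines, a plane, or three concurrent non-coplanar lines. (The numbers are $35,105,168,280,15,420$.)

A line has $(p_3,p_5,p_7)=(B,AB,A^2B)$. Hence a symmetric difference of lines has
\[
\omega=\sum_{i<j}B_iB_j(A_i+A_j)^2 .
\]
This settles one line and two skew lines.

For concurrent lines $\{1,x_i,x_i+1\}$, where we have scaled the common point to $1$, we have $B_i=x_i^2+x_i$ and $A_i=1+B_i$. Two of them give an affine plane, with $p_3=B_1+B_2\ne0$ and $\omega\ne0$. Three of them give $p_3=B_1+B_2+B_3$ and $\omega=p_3\prod_{i<j}(B_i+B_j)$. Both vanish precisely for a plane, and there $p_7=B_1B_2B_3\ne0$.

For a frame with elementary symmetric functions $e_i$, Newton's identities give $p_3=e_3$, $p_5=e_2e_3+e_5$ and $p_7=e_2p_5+e_3e_4$. As $e_5\neq0$, we have $p_3=p_7=0$ if and only if $e_2=e_3=0$. On the hyperplane $\sum\lambda_i=0$, the polynomial $\omega$ is non-zero of degree $10$. It vanishes when two entries coincide, by the case of a line. Hence $\omega=\prod_{i<j}(\lambda_i+\lambda_j)\ne0$.
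\end{proof}

The next lemma is a special case of results of Bluher \cite{Blu}. We include the short proof.

\begin{lemma}\label{quintic}
The roots of $f=x^5+Ax+B$, $B\ne0$, form a frame. A field containing them contains $\GF(4)$ and the cube roots of their quotients. If $\GF(4)\subseteq\GF(Q)$, then such $f\in\GF(Q)[x]$ have factorization type $1^5$, $1\,2^2$, $1^2\,3$ or $5$, and the respective numbers are $Q-1$ times
\[
\frac{Q-4}{60},\qquad\frac Q4,\qquad\frac{Q-1}3,\qquad\frac{2(Q+1)}5 .
\]
\end{lemma}
\begin{proof}
Since $f=xf'+B$, the roots are distinct and non-zero. Their sum is zero, so they form a frame. If $u$ is a root, the others are the $u+1/w$ with $(B/u)w^4+uw+1=0$. These $w$ form an affine line over $\GF(4)$.

Distinct non-zero $u,v$ are roots of a unique $f$, which has $B=uv(u+v)^3$. So over a field containing $u$ and $v$, the other three roots correspond to the cube roots of $u/v$. This proves the second claim and gives the numbers for $1^5$ and $1^2\,3$.

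If $f$ has just one root in $\GF(Q)$, then $\sigma$ acts on the affine line without fixed points, hence as a translation, and the type is $1\,2^2$. The type $2\,3$ would give exactly three roots in $\GF(Q^3)$, which is impossible. The two remaining numbers follow, as there are $Q(Q-1)$ polynomials, with $(Q-1)^2$ roots in $\GF(Q)$ altogether.
\end{proof}

\begin{theorem}\label{thm16}
Let $Q=2^{h/n}$, and let $\epsilon=1$ if $h/n$ is even and $\epsilon=0$ otherwise. The number $M_{16}(h)$ is given by \eqref{burn} with
\[
\Phi_n=R_n+\begin{cases}
\displaystyle\sum_{o\mid n}\Bigl[W\Bigl(\frac{Q^2(Q-s)}{2^{\rho+1}}+\frac Q2-1\Bigr)+\frac{Q^2Z}{2^{\rho+1}}\Bigr]&\text{if $n$ is odd},\\[4mm]
\displaystyle\sum_{o\mid n}W\Bigl(\frac{Q^2}{2^{\rho_n}}-1\Bigr)&\text{if $n$ is even}.
\end{cases}
\]
The sums run over the following rows, in which $\pi_1=X+1$ and $\pi_2=X^2+X+1$.
\[
\renewcommand\arraystretch{1.4}
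\begin{array}{c|c|c|c|c|c|c}
o&\text{elem.\ divisors}&z&W&\rho&s&Z\\\hline
1&&20160&\frac{(Q-2)(Q-4)(Q-8)}{20160}&10&50&\frac{\epsilon(3Q-32)}{180}-\frac{(Q-2)(Q-8)}{72}\\
3&&180,\,18&\frac{(Q+1)(Q-2)(11Q-8)}{180}&4&5&\frac{\epsilon(3Q-2)-(Q-2)(Q+1)}9\\
5&&15&\frac{(Q+1)(Q^2+1)}{15}&2&0&\frac{2\epsilon(Q+1)}5\\
7&&7,\,7&\frac{2(Q^3-1)}7&1&1&0\\
15&&15,\,15&\frac{2(Q+1)(Q^2+1)}{15}&0&0&0\\\hline
2&\pi_1^2,\pi_1,\pi_1&192&\frac{Q(Q-2)(Q-4)}{192}&3&&\\
2&\pi_1^2,\pi_1^2&96&\frac{Q^2(Q-2)}{96}&4&&\\
4&\pi_1^3,\pi_1&16&\frac{Q^2(Q-2)}{16}&1&&\\
4&\pi_1^4&8&\frac{Q^3}8&2&&\\
6&\pi_1^2,\pi_2&6&\frac{Q(Q^2-1)}6&1&&\\
6&\pi_2^2&12&\frac{Q^2(Q+1)}{12}&2&&
\end{array}
\]
If $3\mid n$, then $R_n=0$. Otherwise $R_n=\frac{2\epsilon}3\sum_{o\mid n}W(Q/2^{\rho_n}-1)$, where this sum runs over
\[
(o,W,\rho)=\bigl(1,\tfrac{Q-4}{60},4\bigr),\quad\bigl(2,\tfrac Q4,2\bigr),\quad\bigl(5,\tfrac{2(Q+1)}5,0\bigr).
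\]
In particular, for every prime $h\ge11$,
\[
M_{16}(h)=\frac{(q-2)(q-8)(q^4-54q^3+944q^2-6144q+8192)}{41287680\,h}.
\]
\end{theorem}
\begin{proof}
We first show that $(Q-1)(\Phi_n-R_n)$, as given in the statement, is the number of proper pairs fixed by $\sigma$. Then we pass to orbits.

\emph{(1.) One subspace.} Let $\sigma$ act on $\Lambda$ as $g$, and let $\psi$ be the canonical additive character of $\GF(Q)$. For $F\in\GF(Q)[x]$, condition \eqref{test} says that $\psi(ap_3^2+\beta p_5^2+bp_7^2)=1$ for all $S\in\nu\cH$. So we count admissible $F$ by summing this character over the triples $(a,\beta,b)$ that occur, and averaging over $S\in\nu\cH$.

Write $[\,\cdot\,]$ for the indicator of a condition. The triples with $\beta=0$ give the sum $Q^2[p_3=p_7=0]$. Triples with $\beta\ne0$ occur only for odd $n$. Inserting the factor $\frac12(1-\psi(ab/\beta^2))$, we find that they give
\[
\tfrac12Q^2[p_3=p_7=0]\bigl(Q[p_5=0]-1\bigr)-\tfrac12Q\bigl(Q[\omega=0]-1\bigr).
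\]

If $n$ is odd, then $\nu\cH$ is the fixed space of $g$. Suppose that it contains $s$ lines and planes, $f$ special frames and $y$ special pairs. By Lemma~\ref{power}, the number of admissible $F\ne0$ is
\[
\frac{Q^2(Q-s+f-y)}{2|\nu\cH|}+\frac Q2-1 .
\]

If $n$ is even, then $\nu\cH$ contains no frame. Indeed, if $\nu\cH\neq0$, then $o$ is even and $\nu\cH\subseteq(1+j)\cH$ for the involution $j=g^{o/2}$. The members of $(1+j)\cH$ are $j$-invariant and contain no fixed point of $j$. But if $j$ preserves a frame, it swaps two of its points. Their sum is a fixed point in the complement of the frame, and this complement is the member of $\cH$. So the number of admissible $F\neq0$ is $Q^2/|\nu\cH|-1$.

\emph{(2.) The table.} It lists the $14$ classes of $\GL_4(2)$, and $W$ comes from Lemma~\ref{inv}. The rank $\rho$ is taken on $\cH$, the space of quadratic forms in $x_1,\dots,x_4$. For odd $o$ it is the number of products $\xi_i\xi_j$, $i\le j$, of eigenvalues of $g$ that equal $1$, while $s$ counts the invariant subspaces of dimensions $2$ and $3$.

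For the involution $j:x_1\mapsto x_1+x_2$, the image of $1+j$ has basis $x_2^2,x_2x_3,x_2x_4$. If also $x_3\mapsto x_3+x_4$, it has basis $x_2^2,x_4^2,x_2x_4,x_1x_4+x_2x_3$. For $o=4$ and for $o=6$, the remaining factor $1+g+\dots+g^{o/2-1}$ has rank $1$ on the first image and rank $2$ on the second.

The entry $Z$ is the sum of $(f-y)/(Q-1)$ over all $\Lambda$ of its row. For odd $n$ we have $\GF(4)\subseteq K$ if and only if $\epsilon=1$. By Lemma~\ref{quintic}, the frames contribute $\epsilon(Q-4)/60$, $\epsilon(Q-1)/3$ and $2\epsilon(Q+1)/5$ for $o=1,3,5$.

Both lines of an invariant special pair are invariant, so $o=1$ or $3$ for these. Over $\GF(Q)$ there are $(Q-1)(Q-2)/6$ split and $(Q^2-1)/3$ irreducible cubics $x^3+Ax+B$ with $B\ne0$. Of these, $\epsilon(Q-1)/3$ and $2\epsilon(Q-1)/3$ have $A=0$. By scaling, the others are spread evenly over the non-zero $A$. Hence $\sum y/(Q-1)$ equals
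\[
\binom{(Q-2-2\epsilon)/6}2+\frac{\epsilon(Q-4)}{18}=\frac{(Q-2)(Q-8)+8\epsilon}{72}
\]
for $o=1$. For $o=1$ and $o=3$ together it equals $\binom{Q/2-\epsilon}2+\epsilon(Q-2)/2=Q(Q-2)/8$. Subtracting gives the column $Z$.

\emph{(3.) From pairs to orbits.} If $\mu\in K^*$ fixes a proper pair, then $\mu^{15}=1$. If $b\ne0$, then also $\mu^{14}=1$. So the stabilizer is trivial unless $F=c^2x^6$ and $\Lambda$ is a $\GF(4)$-space. In that case it has order $3$, and we call the orbit \emph{short}.

Take a pair in a $\sigma$-fixed orbit. It is fixed by some map $x\mapsto\mu x^Q$, whose $n$th power is multiplication by the norm $\eta\in\GF(Q)$ of $\mu$. We may assume $\eta=1$. This is automatic unless the orbit is short and $\epsilon=1$. It then still holds if $3\mid n$, since $\GL_4(2)$ has no element of order $9$. If $3\nmid n$, we multiply $\mu$ by a suitable cube root of unity.

By Hilbert's Theorem 90 the orbit now contains a $\sigma$-fixed pair. Its fixed pairs correspond to the fixed elements of $K^*$, or of $(K^*)^3$ if it is short. There are $Q-1$ of them, except that there are $(Q-1)/3$ when the orbit is short, $\epsilon=1$ and $3\nmid n$. For such $n$ we must add two thirds of the number of fixed short orbits.

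For a pair in a short orbit, $\Lambda$ is the root set of a polynomial $x^{16}+ex^4+e'x$. So $\{c\lambda^3:\lambda\in\Lambda^*\}$ is a special frame. The function $\Tr(cx^3)$ is constant on the cosets of $\GF(4)^*$, so it is additive on $\Lambda$ only if it vanishes there. Conversely, by Lemma~\ref{quintic}, a special frame in $K$ determines $c$ up to a cube, and then determines $\Lambda$. Thus short orbits correspond to special frames in $\ker\Tr$.

We count the invariant ones by Lemma~\ref{quintic} and \eqref{scale}. On the span of a frame of type $1^5$, $1\,2^2$ or $5$, the rank $\rho$ is $4$, $2$ or $0$. The correction is therefore $R_n$.

For prime $h\ge11$ we have $\Phi_h=0$, and $\Phi_1/h$ is the last formula.
\end{proof}

\section{Mathon arcs of higher degree}

\begin{theorem}\label{asym}
For $16\le d=2^k\le h$ we have, with an absolute implied constant,
\[
M_d(h)=\frac{q^{3k-6}}{2^{d-k-1}\,h\,|\GL_k(2)|}\bigl(1+O(2^d/q)\bigr).
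\]
\end{theorem}
\begin{proof}
By \eqref{test}, the number of tuples $(\Lambda,c_2,\dots,c_{k-1})$ that give admissible pairs is
\[
\frac1{|\cH|}\sum_\Lambda\sum_{S\in\cH}\ \sum_{c\in L^{k-2}}\chi\Bigl(\sum_{\lambda\in S}F(\lambda)\Bigr).
\]
The inner sum is $q^{2k-4}$ for $S=\emptyset$. If $p_{2^i-1}\ne0$ for some $2\le i<k$, then \eqref{gauss}, applied to $c_i$, bounds it by $q^{2k-5}$.

Otherwise $\sum_{\lambda\in S}\theta(\lambda)/\lambda=0$ for every additive $\theta$, since $|S|$ is even and $p_1=0$. Identify $\Lambda$ with $\GF(2)^k$ by an ordered basis. Fix $S\ne\emptyset$ and a $\GF(2)$-functional $\theta$ that does not vanish on $S$. Clearing denominators gives a non-trivial equation of degree less than $d$ in the basis. It holds for at most $dq^{k-1}$ of the $q^k(1+O(d/q))$ bases. As $d|\cH|<2^d$, the number of tuples is
\[
\frac{q^{3k-4}}{|\cH|\,|\GL_k(2)|}\bigl(1+O(2^d/q)\bigr).
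\]
For each $\Lambda$, at most $(q+1)q^{k-2}$ tuples fail to span $L$ over $K$, and $\mathrm O(N)$ acts freely on the others. Dividing by $2(q+1)$ and by $|\Gamma|=h(q-1)$, we see that the identity of $\Gamma$ contributes the stated expression in Burnside's lemma.

Now let $\gamma:x\mapsto\mu x^\sigma$ be any other element of $\Gamma$. For $g\in\GL_k(2)$, the equation $\gamma\lambda=g\lambda$ has at most $q^{k/2}$ solutions in $K^k$. Indeed, for $\sigma\ne1$ they are the fixed vectors of a semilinear map, and for $\sigma=1$ the eigenspaces of $g$ for $\mu$ and $\mu^2$ have equal dimension. So $\gamma$ fixes at most $q^{k/2}$ subspaces $\Lambda$.

If $\langle c_i,c_j\rangle\ne0$, then $F$ is determined by the $2k-5$ coefficients that involve $c_i$ or $c_j$. If all these products vanish, $F$ has only $k-2$ coefficients. For $\sigma\neq1$, each coefficient of a fixed $F$ has at most $\sqrt q$ possible values. For $\sigma=1$, a fixed $\Lambda$ forces $\mu^{d-1}=1$. Hence the non-identity elements fix at most
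\[
k^2\bigl(hq^{(3k-3)/2}+dq^{5k/2-5}\bigr)
\]
pairs in total. As $h\ge2^k\ge16$, this is $O(2^{-k^2}q^{3k-6})$, which is absorbed in the error term.
\end{proof}

\section{The largest degree}

We use the following result of Fiedler, Leung and Xiang.

\begin{lemma}[{\cite[Section 2]{FLX2}}]\label{flx}
Let $h\ge10$ and $3\le t\le r\le(h-3)/2$, and let $\mu_1,\dots,\mu_r\in K$ be independent over $\GF(2)$. There is an $r$-subset $I$ of $\{0,\dots,h-t-3\}$, containing no $t$ consecutive integers, such that $\det(\mu_j^{2^i})_{i\in I,\,j\le r}\ne0$.
\end{lemma}

The hard case is $c_{k-1}\neq0$. For it we pass to a dual subspace by means of Ore's adjoint \cite{Ore}. Write additive polynomials as polynomials in $\tau$, where $\tau c=c^2\tau$, and let $*$ be the anti-automorphism that fixes scalars and inverts $\tau$. For a subspace $Y$ put $P_Y(x)=\prod_{y\in Y}(x+y)$.

Let $T=\sum_{i=2}^{k-1}c_i\tau^i$ belong to an admissible pair $(\Lambda,F)$, and let $P=P_\Lambda=\sum e_i\tau^i$. On $K$, the map $P^*$ is the adjoint of $P$ for the trace form, so its kernel $\Lambda'\subseteq K$ has dimension $k$. In the skew field $L((\tau^{-1}))$ write
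\[
e_0TP^{-1}=\sum_{i\ge1}d_i\tau^{-i},\qquad\text{so that }d_1=e_0c_{k-1}.
\]

\begin{lemma}\label{dual}
Let $Y\subseteq\Lambda'$ have dimension $j\le k-2$, and write $P_Y=\tau^j\sum_{i=0}^jD_i\tau^{-i}$. Then $\Tr N(d_1D_1+\dots+d_jD_j)=0$.
\end{lemma}
\begin{proof}
The polynomial $\tau^kP^*$ vanishes on $Y$, so it is right divisible by $P_Y$. Taking adjoints gives $P=RP_1$, where $R=\sum\tau^iD_i$ and $P_1$ is a polynomial of degree $k-j$ in $\tau$. The roots of $P_1$ form a subspace $U\subseteq\Lambda$ of dimension $k-j\ge2$. As $D_0=1$, the constant coefficient of $P_1$ is $e_0$.

Divide with remainder: $T=AP_1+T_1$. Then $A$ is the polynomial part of $TP^{-1}R$, so its constant coefficient is $e_0^{-1}\sum d_iD_i$. Hence that of $T_1$ is $\sum d_iD_i$. Lemma~\ref{sum}, applied to $T_1$ on $U$, gives $\sum_{\lambda\in U}F(\lambda)=N(\sum d_iD_i)$. This has trace zero because $\Tr F$ is additive on $U$.
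\end{proof}

\begin{lemma}\label{sign}
Let $a,b,c\in K$ with $c\ne0$, and put
\[
E(y)=cy^4+by^2+ay+(by)^{1/2}+(cy)^{1/4}.
\]
If $E$ has $16$ zeros in $K$, then $\Tr(ab/c)=\Tr(1)$.
\end{lemma}
\begin{proof}
Replacing $E(y)$ by $zE(zy)$ replaces $(a,b,c)$ by $(az^2,bz^3,cz^5)$, so we may assume $E(1)=0$. Put $e=b+c+c^{1/2}$. Then $a=e+e^{1/2}$, and expanding $ab/c$ gives
\[
\Tr(ab/c)=\Tr(e^3/c^2)+\Tr(e/c).
\]
Moreover $E(y)=G(w)+G(w)^{1/2}$, where $w=y^2+y$ and $G(w)=cw^2+ew+(cw)^{1/2}$. So $G$ maps eight elements of trace zero into $\GF(2)$. It has at most four zeros. Hence it has exactly four, and $G(w_0)=1$ for some $w_0$ of trace zero.

The last equation reads $e/c=w_0+(cw_0)^{-1/2}+(cw_0)^{-1}$, so $\Tr(e/c)=0$. The non-zero zeros of $G$ are the roots of $w^3+Aw+B$ with $A=e^2/c^2$ and $B=1/c$. Scale them to $1,t,t+1$ and put $u=t^2+t$. Then
\[
(e^3/c^2)^2=A^3/B^2=(1+u)^3/u^2=u^{-2}+u^{-1}+1+u,
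\]
which has trace $\Tr(1)$.
\end{proof}

\begin{theorem}\label{largest}
If $3\le k\le\lfloor h/2\rfloor+1$, then $M_{2^k}(h)>0$. If $k\ge\lfloor h/2\rfloor+2$ and $M_{2^k}(h)>0$, then $h=2k-3\le17$. The latter occurs for $h=5$ and $h=9$.
\end{theorem}
\begin{proof}
Existence is known (see \cite{Mat,HM2,FLX1}), and is quickly checked with pairs. The alternating form $\Tr(x^2y+xy^2)$ has radical $K\cap\GF(4)$, so it vanishes on a subspace of dimension $\lfloor h/2\rfloor+1$. Take $F=x^6$ on its subspaces. For $h=5$, Theorem~\ref{thm16} gives $M_{16}(5)=1$. For $h=9$, take $F=x^{14}$ on the roots of $x^{64}+x^8+x$. For a non-zero root, $x^7$ is a root of the irreducible polynomial $y^9+y+1$ and so has trace zero.

Now let $(\Lambda,F)$ be a proper pair with $h\le2k-3$, so that $k\ge4$. Let $t$ be the largest index with $c_t\ne0$. Embed $K$ in $K^{\mathbb Z/h}$ by $x\mapsto(x_i)=(x^{2^i})$. By Moore's determinant, the $K$-span of a $k$-dimensional subspace has dimension $k$, and no non-zero vector in it has $k$ cyclically consecutive zeros.

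\emph{(1.) $t=2$.} Then $\Lambda$ is totally isotropic for $\Tr(c(x^2y+xy^2))$ with $c\ne0$. The radical has dimension at most $2$, so $2k\le h+2$, a contradiction.

\emph{(2.) $3\le t\le k-2$.} We adapt the coefficient argument of \cite{FLX2}. Every monomial of $F$ other than $N(c_t)x_1\cdots x_t$ is a product of fewer than $t$ of the $x_i$. Taking $t$-fold differences of $\Tr F$, we see that
\[
\Omega=\sum_{s\in\mathbb Z/h}N(c_t)^{2^s}x_{s+1}\wedge\dots\wedge x_{s+t}
\]
vanishes on the span of $\Lambda$. This span is the common kernel of $r=h-k$ forms $\theta_j=\sum_i\mu_j^{2^i}x_i$ with independent $\mu_j$. Hence $\Omega\wedge\theta_1\wedge\dots\wedge\theta_r=0$.

If $r<t$, let $I=\{0,\dots,r-1\}$. If $r\ge t$, then either $(h,k)=(9,6)$, which the theorem allows, or Lemma~\ref{flx} applies and provides $I$. Put $J=\{h-t-1,\dots,h-2\}$. This is the only cyclic interval of length $t$ in $I\cup J$. So the coefficient indexed by $I\cup J$ in the wedge product is a conjugate of $N(c_t)$ times $\det(\mu_j^{2^i})_{i\in I}$. It is non-zero, a contradiction.

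\emph{(3.) $t=k-1$.} Put $N_i=N(d_i)$ and $\beta_{ij}=\langle d_i,d_j\rangle$, so that $N_1\ne0$. For $y_1,y_2,y_3\in\Lambda'$ define the Dickson invariants by
\[
\prod_{a\in\GF(2)^3}\Bigl(x+\sum a_iy_i\Bigr)=x^8+\Delta_4x^4+\Delta_6x^2+\Delta_7x .
\]
If the $y_i$ span $Y$, then $(\Delta_4,\Delta_6,\Delta_7)=(D_1^8,D_2^8,D_3^8)$, where $D_i=0$ for $i>\dim Y$. So for $\dim Y\le k-2$, Lemma~\ref{dual} says that
\begin{equation}\label{dickson}
\Tr\bigl(N_1^4\Delta_4+N_2^4\Delta_6+N_3^4\Delta_7+\beta_{12}^8\Delta_4\Delta_6+\beta_{13}^8\Delta_4\Delta_7+\beta_{23}^8\Delta_6\Delta_7\bigr)=0 .
\end{equation}
With sums over distinct monomials,
\[
\Delta_4=\sum y_1^4+\sum y_1^2y_2^2+\sum y_1^2y_2y_3,\qquad\Delta_6=\sum y_1^4y_2^2+\sum y_1^4y_2y_3+y_1^2y_2^2y_3^2,
\]
and $\Delta_7=\sum y_1^4y_2^2y_3$. We may set any of the variables to zero. By inclusion and exclusion, \eqref{dickson} therefore remains true if we keep only the monomials that involve exactly a prescribed set of variables.

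For the set $\{y_1,y_2\}$ we obtain $\Tr(y_1E(y_2))=0$, with $E$ as in Lemma~\ref{sign} and $(a,b,c)=(N_1^2,N_2^2,\beta_{12}^4)$. So $\Lambda'$ is totally isotropic for a symmetric form with radical $\ker E$, and
\[
h+3\le2k\le h+\dim\ker E .
\]
As $a\ne0$, we have $\dim\ker E\le4$, and $\dim\ker E\le2$ if $c=0$. Hence $\beta_{12}\ne0$. Then $d_1,d_2$ is a basis of $L$ over $K$, and $\Tr(ab/c)=\Tr(N_1N_2/\beta_{12}^2)=1$ because $N$ is anisotropic. If $h=2k-4$, then $E$ has $16$ zeros and $\Tr(1)=0$, contrary to Lemma~\ref{sign}. Thus $h=2k-3$.

It remains to exclude $k\ge11$. Write $[ijl]$ for the sum of the distinct monomials obtained from $y_1^{2^i}y_2^{2^j}y_3^{2^l}$ by permuting the variables. The monomials of \eqref{dickson} that involve all three variables give the trilinear form
\begin{align*}
H=\Tr\bigl(&N_1^4[001]+N_2^4([002]+[111])+N_3^4[012]\\
&+\beta_{12}^8([003]+[122])+\beta_{13}^8[013]+\beta_{23}^8[023]\bigr).
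\end{align*}
Its $K$-trilinear extension to $K^{\mathbb Z/h}$ vanishes on the span $C$ of $\Lambda'$. A product $u_iv_jy_l$ occurs in $H(u,v,y)$ only if the multiset $\{i,j,l\}$ is a shift of one of the eight patterns displayed. Its coefficient is then a conjugate of the coefficient of that pattern.

Choose non-zero $u,v\in C$ supported on $\{1,\dots,k-2\}$ and on $\{k-1,\dots,h-1\}$ respectively. Each choice imposes $k-1$ consecutive zeros. So it is possible, and $u_1,u_{k-2},v_{k-1},v_{-1}$ are all non-zero. Every pattern lies within four consecutive indices. Hence
\[
0=H(u,v,y)=\sum_{l=-2}^2r_ly^{2^l}+\sum_{l=k-4}^{k+1}r_ly^{2^l}\qquad(y\in\Lambda')
\]
with coefficients $r_l\in K$.

The automorphism $\theta:y\mapsto y^{2^{k-1}}$ satisfies $\theta^2=\tau$ on $K$, so its fixed field is $\GF(2)$. The first sum involves $\theta^{-4},\theta^{-2},\dots,\theta^4$, and the second involves $\theta^{-5},\theta^{-3},\dots,\theta^5$. A non-zero polynomial of degree $m$ in $\theta$ has a kernel of dimension at most $m$. (Scale a root to $1$, divide on the right by $\theta+1$, and use induction.) Since $k>10$, all $r_l$ vanish.

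Now $r_2$ is $u_1v_{-1}$ times a conjugate of $\beta_{23}$, so $\beta_{23}=0$. Then $r_{k+1}$ is $u_{k-2}v_{k-1}$ times a conjugate of $\beta_{13}$, so $\beta_{13}=0$. Hence $d_3=0$ and $N_3=0$. Among the remaining patterns, only $[122]$ has its smallest index just once. So $r_{k-1}$ is $u_{k-2}v_{k-1}$ times a conjugate of $\beta_{12}$. This is non-zero, a contradiction.
\end{proof}

\section{Maximal arcs in $\PG(2,64)$ and other small planes}

For $h=6$ the divisors $n=1,2,3,6$ correspond to $Q=64,8,4,2$. Theorem~\ref{thm8} gives $\Phi_n=155,19,5,1$. Theorem~\ref{thm16} gives $\Phi_n=517,19,1,1$, where the first value includes $R_1=2$. Hence $\PG(2,64)$ contains
\[
\frac{155+19+2\cdot5+2\cdot1}6=31\qquad\text{and}\qquad\frac{517+19+2\cdot1+2\cdot1}6=90
\]
classes of proper Mathon arcs of degrees $8$ and $16$. By Theorem~\ref{largest} it contains none of higher degree. The same formulas give the following values.
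\[
\begin{array}{c|ccccccc}
h&4&5&6&7&8&9&10\\\hline
M_8(h)&1&3&31&201&1507&10809&78999\\
M_{16}(h)&0&1&90&8889&657980&42690995&2621841700
\end{array}
\]
The entry $M_8(4)=1$ is the dual of the Lunelli--Sce hyperoval, and $M_8(5)=3$ counts the three arcs found in \cite{Mat} and shown in \cite{DDM1} to be the only ones.

\begin{thebibliography}{99}
\bibitem{BBM} S. Ball, A. Blokhuis, F. Mazzocca, Maximal arcs in Desarguesian planes of odd order do not exist, \emph{Combinatorica} 17 (1997) 31--41.
\bibitem{Blu} A. W. Bluher, On $x^{q+1}+ax+b$, \emph{Finite Fields Appl.} 10 (2004) 285--305.
\bibitem{DDM1} F. De Clerck, S. De Winter, T. Maes, A geometric approach to Mathon maximal arcs, arXiv:1003.2080.
\bibitem{DDM2} F. De Clerck, S. De Winter, T. Maes, Singer $8$-arcs of Mathon type in $\PG(2,2^7)$, arXiv:1010.1279.
\bibitem{Den} R. H. F. Denniston, Some maximal arcs in finite projective planes, \emph{J. Combin. Theory} 6 (1969) 317--319.
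\bibitem{FLX1} F. Fiedler, K. H. Leung, Q. Xiang, On Mathon's construction of maximal arcs in Desarguesian planes, \emph{Adv. Geom.}, special issue (2003) S119--S139.
\bibitem{FLX2} F. Fiedler, K. H. Leung, Q. Xiang, On Mathon's construction of maximal arcs in Desarguesian planes II, \emph{J. Combin. Theory Ser. A} 108 (2004) 99--122; arXiv:math/0401030.
\bibitem{HM1} N. Hamilton, R. Mathon, More maximal arcs in Desarguesian projective planes and their geometric structure, \emph{Adv. Geom.} 3 (2003) 251--261.
\bibitem{HM2} N. Hamilton, R. Mathon, On the spectrum of non-Denniston maximal arcs in $\PG(2,2^h)$, \emph{European J. Combin.} 25 (2004) 415--421.
\bibitem{Mat} R. Mathon, New maximal arcs in Desarguesian planes, \emph{J. Combin. Theory Ser. A} 97 (2002) 353--368.
\bibitem{Ore} O. Ore, On a special class of polynomials, \emph{Trans. Amer. Math. Soc.} 35 (1933) 559--584.
\end{thebibliography}

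\end{document}
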